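# Maronna's M-estimator for elliptical samples: a universal bound and the exact error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couillet, Pascal and Silverstein showed that Maronna's scatter estimator $\hat C$ is asymptotically equal, in spectral norm, to a weighted sample covariance matrix $\hat S$. Their theorem gives no rate and restricts both the weight function and the radial distribution. We prove a non-asymptotic version with absolute constants, for arbitrary radii and all monotone weight functions, including Huber's and Tyler's. In the proportional regime we show that $\|\hat C-\hat S\|$ is asymptotic to an explicit constant times $\sqrt{\log n/n}$. This disproves a conjecture of Zhang, Cheng and Singer. We also prove the Tracy–Widom law for Tyler's estimator.

## 1. Setting and previous results

We work over $\mathbb K=\mathbb R$ ($\beta=1$) or $\mathbb C$ ($\beta=2$). Let $N<n$, $c=N/n$, $\bar N\ge N$ and $\Sigma\succ0$. Take independent standard Gaussian vectors $\tilde y_1,\dots,\tilde y_n\in\mathbb K^{\bar N}$. Let $\xi_i$ consist of the first $N$ coordinates of $\tilde y_i$, and put
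$$r_i=|\tilde y_i|^2/\bar N,\qquad z_i=\xi_i/\sqrt{r_i},\qquad x_i=\sqrt{\tau_i}\,\Sigma^{1/2}z_i .$$
By rotation invariance this is the model of [1]. We also allow $\bar N=\infty$, meaning $r_i=1$. The radii $\tau_i>0$ are independent of the Gaussian vectors, and we condition on them. Zero radii are treated in Corollary 2.

Call $u:(0,\infty)\to(0,\infty)$ *admissible* if it is continuous and nonincreasing, and $\phi(s)=su(s)$ is nondecreasing and takes the value $1$. Put $\phi_\infty=\sup\phi\le\infty$. An M-estimator is a solution $\hat C\succ0$ of
$$\hat C=\frac1n\sum_i u(s_i)\,x_ix_i^*,\qquad s_i=\frac1N x_i^*\hat C^{-1}x_i. \tag{1}$$
Multiplying by $\hat C^{-1}$ and taking the trace gives $\sum_i\phi(s_i)=n$. So there is no solution unless $\phi$ takes the value $1$. Tyler's estimator is the case $u(s)=1/s$.

As in [1], define
$$g(s)=\frac{s}{1-c\phi(s)},\qquad v=u\circ g^{-1},\qquad \psi(x)=xv(x),\qquad h=\phi\circ g^{-1}=\frac{\psi}{1+c\psi}.$$
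Here $g$ is an increasing bijection from $\{s:c\phi(s)<1\}$ onto $(0,\infty)$. The function $v$ is nonincreasing, and $\psi$ and $h$ are nondecreasing. By the intermediate value theorem there is $\gamma>0$ with
$$\frac1n\sum_i h(\tau_i\gamma)=1. \tag{2}$$
Set
$$\hat S=\frac1n\sum_i v(\tau_i\gamma)\,x_ix_i^*.$$

**Previous results.** Let $\nu_n$ be the empirical law of the $\tau_i$. The main theorem of Couillet, Pascal and Silverstein [1] states that $\|\hat C-\hat S\|\to0$ almost surely under the following hypotheses.

- **(H1)** $u(0+)<\infty$, $\phi$ is strictly increasing, $\phi_\infty>1$, $\liminf c>0$, $\limsup c\phi_\infty<1$, and $\|\Sigma\|=O(1)$.
- **(H2)** $\int\tau\,d\nu_n\to1$, and $\limsup_n\nu_n([0,m))<1-1/\phi_\infty$ for some $m>0$.
- **(H3)** $\limsup_n\nu_n((t,\infty))=o(\phi(at)-\phi(bt))$ as $t\to\infty$, for all $a>b>0$.

For Tyler's estimator with $c$ fixed, Zhang, Cheng and Singer [2] gave the rate $O(\sqrt{\log n/n})$. They conjectured that the logarithm can be removed, and they asked for the law of the top eigenvalue in the null case.

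Romanov, Kur and Nadler [3] repaired a gap in [2]. They proved the same rate for Tyler's and Maronna's estimators under several concentration assumptions on the samples, with constants depending on $c$. Their classes include non-elliptical laws, which we do not treat. For Maronna's estimator they exclude a nondegenerate radial law.

Regularized estimators are studied in [4, 5], among others. The papers [6, 7] bound the distance from Tyler's estimator to $\Sigma$, which does not tend to zero when $N\asymp n$.

To my knowledge, [1] has remained the best result for (1) with general radii, and no matching lower bound was known.

## 2. New results

Define
$$\ell_i=c\,h(\tau_i\gamma)\in(0,1),\qquad a_i=\frac{\ell_i}{1-\ell_i}=c\,\psi(\tau_i\gamma),\qquad V=\sum_i\ell_i(1-\ell_i).$$
By (2), $\sum_i\ell_i=N$, so $V\le N$. For a solution of (1), let
$$w_i=u(s_i)/v(\tau_i\gamma)$$
be the ratio of the weights of $x_ix_i^*$ in $\hat C$ and in $\hat S$.

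**Theorem 1 (universal bound).** There are absolute constants $C,\kappa>0$ such that the following holds for all $N<n$, all $\Sigma\succ0$, all admissible $u$, all $\tau_i>0$, every solution $\gamma$ of (2), and all $t\in(0,1]$.

Equation (1) almost surely has a solution. With probability at least $1-Cn^3e^{-\kappa Vt^2}$, every solution satisfies $\max_i w_i\le(1+t)\min_i w_i$. If the solution of (2) is unique, then on this event
$$(1+t)^{-1}\hat S\preceq\hat C\preceq(1+t)\hat S. \tag{3}$$
Otherwise (3) holds after $\hat C$ is rescaled to have the trace of $\hat S$.

The solution of (2) is unique when $\phi$ is strictly increasing. It is also unique for Huber's weight $u(s)=\min(a,b/s)$ with $b>1$. Some rescaling is unavoidable for Tyler's estimator, which is defined only up to scale.

The bound depends on $u$ and the radii only through $V$, which satisfies:

- **(V1)** $V\ge N(1-c\phi_\infty)$, whatever the radii.
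- **(V2)** $V=N(n-N)/n$ for Tyler's estimator.
- **(V3)** Let $k=\min(N,n-N)$. If all but at most $k/2$ of the $\tau_i$ lie in an interval $[m,Mm]$, then $V\ge k/(4M)$, whatever $u$ is.

For Tyler's estimator, the relative error therefore vanishes as soon as $\min(N,n-N)\gg\log n$, even when $c\to1$.

Throughout, put $\varepsilon=\sqrt{\log n/n}$.

**Corollary 2.** Let $c$ stay in a compact subset of $(0,1)$.

(a) Suppose that $\limsup c\phi_\infty<1$ and the radii are arbitrary, or that $u$ is any admissible function and the radii are i.i.d. with any law on $(0,\infty)$. Then, with the scaling convention of Theorem 1,
$$\|\hat S^{-1/2}\hat C\hat S^{-1/2}-I\|=O(\varepsilon)\quad\text{almost surely.}$$

(b) Assume (H1), and allow $\tau_i=0$. Suppose that $\nu_n((0,\infty))>1/\phi_\infty$ for large $n$, and that $\limsup_n\nu_n((M,\infty))<1/\phi_\infty$ for some $M$. Then $\|\hat C-\hat S\|=O(\varepsilon)$ almost surely.

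Both conditions on $\nu_n$ in (b) follow from (H2). So (b) contains the theorem of [1], removes its moment and tail hypotheses, and adds a rate. The next theorem shows that this rate is exact.

**Theorem 3 (exact error).** Let $c\to c_*\in(0,1)$, $n/\bar N\to\omega$, $\operatorname{tr}\Sigma=N$ and $\|\Sigma\|=O(1)$. Consider either of two cases.

**(M)** The function $u$ is fixed, admissible and $C^1$ on $[0,\infty)$. It satisfies $\phi'>0$, $c_*\phi_\infty<1$, and $s\phi'(s)\to0$ as $s\to\infty$. The radii are i.i.d. with any law $\nu$ on $(0,\infty)$. Define $v_*,h_*,\gamma_*$ using $(c_*,\nu)$ in place of $(c,\nu_n)$, and put
$$V_*=\int c_*h_*(\gamma_*\tau)\bigl(1-c_*h_*(\gamma_*\tau)\bigr)\,d\nu,\qquad b(\tau)=\gamma_*\tau^2|v_*'(\gamma_*\tau)|,\qquad B=\sup_{\operatorname{supp}\nu}b.$$

**(T)** $\hat C$ is Tyler's estimator with trace $N$, and $\gamma=1/(1-c)$, so that $\hat S=\frac1n\sum_i\Sigma^{1/2}z_iz_i^*\Sigma^{1/2}$. Put $V_*=c_*(1-c_*)$ and $b\equiv B=1$.

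Then, in probability,
$$\sqrt{\frac n{\log n}}\;\|\hat C-\hat S\|\longrightarrow c_*B\sigma,\qquad \sigma=2\sqrt{\frac{V_*^{-1}-\omega}{\beta}}.$$

Since $V_*<c_*$ and $\omega\le1/c_*$, we have $\sigma>0$. Also $B>0$ whenever $u'<0$, as for the weights $u(s)=(1+\alpha)/(\alpha+s)$ used in [1].

For real standard Gaussian samples in case (T), $\hat S$ is the sample covariance matrix and the limit is $2\sqrt{c_*/(1-c_*)}$. **This disproves the conjecture of [2].**

This error is much larger than the scale $n^{-2/3}$ of edge fluctuations. Those fluctuations are nevertheless preserved, which answers the null-case question of [2].

**Theorem 4 (Tracy–Widom law).** Let $\Sigma=I$ and $c\to c_*\in(0,1)$. Let $\hat C$ be Tyler's estimator with trace $N$, and let $W=\frac1n\sum_i\xi_i\xi_i^*$. For each fixed $k$, the $k$-th largest eigenvalues satisfy
$$\lambda_k(\hat C)-\lambda_k(W)=O_P(n^{-5/7}\log n).$$
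Consequently,
$$n^{2/3}c^{1/6}(1+\sqrt c)^{-4/3}\bigl(\lambda_1(\hat C)-(1+\sqrt c)^2\bigr)\Rightarrow \mathrm{TW}_\beta .$$

**Method.** As in [1], we examine the largest and smallest weight ratios. The proof in [1] bounds each separately, using the strict growth of $\phi$. We compare them with each other through a stochastic matrix $K$, whose rows overlap in the sense of Dobrushin's ergodicity coefficient. A closely related matrix appears in the local linearization of [2, 3]. Our comparison is global and uses only the monotonicity of $u$ and $\phi$. The other main ingredient is Lemma 6, a concentration bound that is uniform over all weights.

Below, $C$ and $\kappa$ denote positive constants that may change from line to line. They are absolute in the proof of Theorem 1.

## 3. The deterministic argument

Almost surely, any $N$ of the $z_i$ are linearly independent. We assume this from now on.

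### Existence

For such samples Tyler's estimator exists and is unique up to scale [8]. If $\phi=1$ on $(0,s_0]$ or on $[s_0,\infty)$, a suitable multiple of it solves (1).

Otherwise $\phi$ takes values on both sides of $1$, and we use the classical variational argument. Let $\rho'=u$. Then $\rho(s)-\log s\to\infty$ at both $0$ and $\infty$. The critical points of
$$\mathcal L(Z)=c\sum_i\rho(s_i(Z))+\log\det Z,\qquad s_i(Z)=x_i^*Z^{-1}x_i/N,$$
solve (1).

By Hadamard's inequality, $\sum_{i\in I}\log s_i(Z)+\log\det Z$ is bounded below in $Z$ for each set $I$ of size $N$. Averaging over $I$ gives
$$\mathcal L(Z)\ge c\sum_i\bigl(\rho(s_i(Z))-\log s_i(Z)\bigr)-\text{const}.$$
On a sublevel set, the $s_i(Z)$ therefore lie in a compact subset of $(0,\infty)$. Hence $Z^{-1}$ and $\det Z$ are bounded there. Sublevel sets are thus compact, and $\mathcal L$ has a minimizer.

### Reformulation

For a set $J$ of indices, let
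$$R_J=\Bigl(\sum_{i\notin J}a_iz_iz_i^*\Bigr)^{-1},\qquad R_j=R_{\{j\}},\qquad R=R_\emptyset .$$
Define
$$q_j=z_j^*R_jz_j,\qquad K_{ji}=\frac{a_i|z_i^*R_jz_j|^2}{q_j}\quad(i\ne j),\qquad K_{jj}=0 .$$
Each row of $K$ sums to $1$.

Given a solution of (1), put $T_j=\sum_{i\ne j}w_ia_iz_iz_i^*$ and $D_j=z_j^*T_j^{-1}z_j$. Removing the $j$-th term from (1) leaves the matrix $(N\gamma)^{-1}\Sigma^{1/2}T_j\Sigma^{1/2}\succ0$. The Sherman–Morrison formula then gives $c\phi(s_j)<1$ and $g(s_j)=\tau_j\gamma D_j$. Hence
$$w_j=\frac{v(\tau_j\gamma D_j)}{v(\tau_j\gamma)},\qquad w_jD_j=\frac{\psi(\tau_j\gamma D_j)}{\psi(\tau_j\gamma)}. \tag{4}$$
By monotonicity, **$w_j$ lies between $1$ and $1/D_j$**. The identity $\sum_j\phi(s_j)=n$ becomes
$$\sum_j c\,h(\tau_j\gamma D_j)=\sum_j\frac{a_jw_jD_j}{1+a_jw_jD_j}=N=\sum_j\frac{a_j}{1+a_j}. \tag{5}$$

**Lemma 5.** Every solution of (1) has the following properties.

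(a) For every $j$,
$$\Bigl(\sum_iK_{ji}w_i\Bigr)^{-1}\le \frac{D_j}{q_j}\le\sum_i\frac{K_{ji}}{w_i}.$$

(b) Suppose that $|\log q_j|\le\delta$ and $\sum_i\min(K_{ji},K_{ki})\ge\theta>0$ for all $j,k$. Then $1-\min w/\max w\le2\delta/\theta$.

(c) If (2) has a unique solution, then $\min w\le1\le\max w$.

*Proof.* (a) These are analogues of the Dirichlet and Thomson principles for electrical networks. Put $y=R_jz_j$ and $y'=T_j^{-1}z_j$. Then
$$q_j=\sum_{i\ne j}a_iw_i(y^*z_i)(z_i^*y'),\qquad D_j=\sum_{i\ne j}a_i(y^*z_i)(z_i^*y'),\qquad D_j=\sum_{i\ne j}a_iw_i|z_i^*y'|^2.$$
Apply Cauchy–Schwarz to the first two sums and use the third. This gives $q_j^2\le q_jD_j\sum_iK_{ji}w_i$ and $D_j^2\le q_jD_j\sum_iK_{ji}/w_i$.

(b) We first show that some maximizer $j$ of $w$ has $w_jD_j\le1$. If $\max w>1$, this holds for every maximizer by (4). If $\max w\le1$, every non-maximizer has $w_i<1$, so $w_iD_i\ge1$. Then (5) prevents all maximizers from having $w_jD_j>1$. Symmetrically, some minimizer $k$ has $w_kD_k\ge1$.

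For these two indices, (a) gives
$$\sum_iK_{ji}\Bigl(1-\frac{w_i}{w_j}\Bigr)\le1-q_j\le\delta,\qquad \sum_iK_{ki}\Bigl(1-\frac{w_k}{w_i}\Bigr)\le1-\frac1{q_k}\le\delta .$$
All summands are nonnegative, and $(1-x)+(1-y)\ge1-xy$ for $x,y\in[0,1]$. Adding the two inequalities yields $\theta(1-w_k/w_j)\le2\delta$.

(c) Suppose all $w_j>1$. Then all $D_j<1$ and $w_jD_j\le1$. By (5), $w_jD_j=1$ for every $j$. So $\psi$ is constant on each interval $[\tau_j\gamma D_j,\tau_j\gamma]$, and $\gamma\max_jD_j$ is a second solution of (2). The case where all $w_j<1$ is symmetric. ∎

## 4. Probabilistic estimates and proof of Theorem 1

Write $\Xi=[\xi_1,\dots,\xi_n]$. We use the standard chi-square bound
$$\mathbb P(|\log r_i|>t)\le2e^{-\kappa Nt^2}\le 2e^{-\kappa Vt^2},\qquad 0<t\le1. \tag{6}$$

**Lemma 6.** Let $\ell_1,\dots,\ell_n\in(0,1)$ be any numbers with sum $N$. Put $a_i=\ell_i/(1-\ell_i)$ and $V=\sum_i\ell_i(1-\ell_i)$. Fix $j$, and let $G=\sum_{i\ne j}a_i\xi_i\xi_i^*$ and $q=\xi_j^*G^{-1}\xi_j$. Then
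$$\mathbb P(|\log q|\ge t)\le Cn\,e^{-Vt^2/256},\qquad 0<t\le1 .$$

*Proof.* For $\lambda\ge0$ put $H(\lambda)=\det(G+\lambda I)$.

*Step 1: moments of $H$.* By the Cauchy–Binet formula,
$$H(\lambda)=\sum_{k=0}^N\lambda^{N-k}\sum_{|L|=|I|=k,\ j\notin I}\Bigl(\prod_{i\in I}a_i\Bigr)|\det\Xi_{L,I}|^2 .$$
Each variable $|\det\Xi_{L,I}|^2/k!$ is distributed as a product of independent variables $\chi^2_{\beta m}/(\beta m)$, $1\le m\le k$. In particular it has mean $1$. Writing $[x^N]$ for the coefficient of $x^N$, we get
$$\mathbb EH(\lambda)=N!\prod_{i\ne j}(1+a_i)\cdot[x^N]f_\lambda(x),\qquad f_\lambda(x)=e^{\lambda x}\prod_{i\ne j}(1-\ell_i+\ell_ix). \tag{7}$$

The moment $\mathbb E(\chi_d^2/d)^{-1/4}$ is finite for $d=1,2$. For $d\ge3$ it is at most $(d/(d-2))^{1/4}$, by Jensen's inequality. The product of these bounds telescopes, so each normalized minor has $(-1/4)$-th moment at most $C\sqrt N$. Since $H/\mathbb EH$ is a convex combination of normalized minors, convexity gives
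$$\mathbb E\,H(\lambda)^{-1/4}\le C\sqrt N\,(\mathbb EH(\lambda))^{-1/4}. \tag{8}$$

*Step 2: the coefficient in (7).* Let $1\le\lambda\le V$, and define the convex function $F(y)=\log f_\lambda(e^y)-Ny$. Then
$$F(y)=\lambda e^y+\Phi(y)-\log(1-\ell_j+\ell_je^y),\qquad \Phi(y)=\sum_{i=1}^n\log(1-\ell_i+\ell_ie^y)-Ny .$$
We have $\Phi(0)=\Phi'(0)=0$, and $\Phi''(y)\ge Ve^y$ for $y\le0$. Hence
$$F'(0)=\lambda-\ell_j>0,\qquad F'(-1)\le\lambda/e-V(1-1/e)<0.$$
So $F$ attains its minimum at some $y_0\in[-1,0]$, and
$$F(y_0)\ge\lambda+\lambda y_0+\frac{Vy_0^2}{2e}\ge\lambda-\frac{2\lambda^2}V .$$

Let $X$ have probability generating function $f_\lambda(e^{y_0}x)/f_\lambda(e^{y_0})$. It is a sum of independent Poisson and Bernoulli variables. Its mean is $N$, because $F'(y_0)=0$.

Darroch's theorem [9] says that if a sum of independent Bernoulli variables has an integer mean, then that mean is a mode. It extends to $X$ by approximating the Poisson variable with binomials of the same mean. Markov's inequality gives $\mathbb P(X<2N)\ge1/2$, so $\mathbb P(X=N)\ge1/(4N)$.

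Now $[x^N]f_\lambda=e^{F(y_0)}\mathbb P(X=N)$, while $[x^N]f_0\le f_0(1)=1$. By (7),
$$\frac{\mathbb EH(0)}{\mathbb EH(\lambda)}\le4N e^{-\lambda+2\lambda^2/V}. \tag{9}$$

*Step 3: the lower tail.* Gaussian integration gives $\mathbb E[e^{-\beta\lambda q/2}\mid G]=(H(0)/H(\lambda))^{\beta/2}$. By Jensen's inequality, Cauchy–Schwarz, (8) and (9),
$$\mathbb Ee^{-\lambda q/8}\le\mathbb E\Bigl(\frac{H(0)}{H(\lambda)}\Bigr)^{1/8}\le\bigl(\mathbb EH(0)^{1/4}\;\mathbb EH(\lambda)^{-1/4}\bigr)^{1/2}\le Cn\,e^{-(\lambda-2\lambda^2/V)/8}.$$
Markov's inequality with $\lambda=tV/4$ gives
$$\mathbb P(q\le1-t)\le Cn\,e^{-Vt^2/64}. \tag{10}$$
If $tV/4<1$, then (10) holds trivially.

*Step 4: the upper tail, by Gale duality.* Let $A=\operatorname{diag}(a_i)$. The range $\mathcal E$ of $\Xi^*$ is a uniformly random $N$-dimensional subspace of $\mathbb K^n$. The orthogonal projection onto $A^{1/2}\mathcal E$ has $j$-th diagonal entry $a_jq/(1+a_jq)$.

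The orthogonal complement of this subspace is $A^{-1/2}\mathcal E^\perp$. Its projection therefore has $j$-th diagonal entry $a_j^{-1}q^{-1}/(1+a_j^{-1}q^{-1})$, and $\mathcal E^\perp$ is uniform of dimension $n-N$. So $1/q$ has the law of the variable $q$ built from dimension $n-N$ and the numbers $1-\ell_i$.

This substitution preserves $V$, so (10) also holds for $1/q$. Since $e^{-t}\le1-t/2$ on $[0,1]$, the lemma follows. ∎

**Lemma 7.** Fix $J$ with $1\le|J|\le V/2$. With probability at least $1-Cne^{-\kappa V}$, we have $\|R_J\|\le C/V$ and $\operatorname{tr}R_J\ge\kappa$.

*Proof.* By (6), all $r_i$ lie in $[1/2,2]$ with the required probability. It therefore suffices to treat $z_i=\xi_i$.

Fix $j\in J$ and let $I=J^c\cup\{j\}$. For $a>0$,
$$\frac{2a}{1+2a}-\frac a{1+a}\ge\frac{a}{2(1+a)^2}.$$
Hence $\sum_{i\in I}2a_i/(1+2a_i)\ge N+V/2-|J|\ge N$. So there is $\theta\in[1,2]$ with $\sum_{i\in I}\theta a_i/(1+\theta a_i)=N$.

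For the weights $(\theta a_i)_{i\in I}$, the parameter corresponding to $V$ is at least $(V-|J|/4)/2\ge V/4$. Lemma 6 gives
$$\mathbb P\bigl(\xi_j^*R_J\xi_j\notin[1/3,6]\bigr)\le Cne^{-V/1024}.$$

Condition on $R_J$. If $\operatorname{tr}R_J<1/6$, this event has conditional probability at least $1/2$, by Markov's inequality. If $\|R_J\|>M/V$, it has conditional probability at least $\kappa e^{-6V/M}$, as one sees by projecting $\xi_j$ on a top eigenvector. Taking $M=6\cdot2048$ proves both claims. ∎

**Lemma 8.** With probability at least $1-Cn^3e^{-\kappa V}$, we have $\sum_i\min(K_{ji},K_{ki})\ge1/64$ for all $j,k$.

*Proof.* We may assume $V\ge4$. Fix $j\ne k$ and put $Q=R_{\{j,k\}}$. Condition on the other samples, and assume that the conclusion of Lemma 7 holds for $Q$. Define
$$L\xi=\bigl(\sqrt{a_i}\,z_i^*Q\xi\bigr)_{i\ne j,k}\big/\sqrt{\operatorname{tr}Q},\qquad Y=L\xi_j,\qquad Y'=L\xi_k .$$
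Then $L^*L=Q/\operatorname{tr}Q$. So $Y$ and $Y'$ are i.i.d. Gaussian vectors with $\mathbb E|Y|^2=1$, and $\|L\|^2\le C/V$.

The function $\mu(Y,Y')=\bigl(\sum_i\min(|Y_i|^2,|Y_i'|^2)\bigr)^{1/2}$ is $1$-Lipschitz. Computing coordinatewise, $\mathbb E\mu^2$ equals $1-2/\pi$ in the real case and $1/2$ in the complex case. Both values exceed $0.6^2$. By Gaussian concentration, with probability at least $1-Ce^{-\kappa V}$,
$$\mu(Y,Y')\ge\tfrac12,\qquad \tfrac12\le|Y|,|Y'|\le2,\qquad |Y^*Y'|\le\tfrac1{16}.$$
For the last bound, note that given $Y$, the variable $Y^*Y'$ is Gaussian with variance at most $\|L\|^2|Y|^2$.

By Sherman–Morrison, $R_j\xi_j=Q(\xi_j-\theta\xi_k)$, where
$$|\theta|\le\frac{|\xi_k^*Q\xi_j|}{\xi_k^*Q\xi_k}=\frac{|Y^*Y'|}{|Y'|^2}.$$
Thus $|\theta Y'|\le1/8$. Also $\xi_j^*R_j\xi_j\le\xi_j^*Q\xi_j\le4\operatorname{tr}Q$.

The entry $K_{ji}$ does not change when $z_j$ is replaced by $\xi_j$. Hence $K_{ji}\ge|Y_i-\theta Y_i'|^2/4$ for $i\ne j,k$. In the same way, $K_{ki}\ge|Y_i'-\theta'Y_i|^2/4$ with $|\theta'Y|\le1/8$. Therefore
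$$\sum_i\min(K_{ji},K_{ki})\ge\tfrac14\,\mu(Y-\theta Y',Y'-\theta'Y)^2\ge\tfrac14\bigl(\tfrac12-\tfrac14\bigr)^2=\tfrac1{64}.$$
A union bound over pairs completes the proof. ∎

**Proof of Theorem 1.** Replacing all $\xi_i$ by $z_i$ changes $\log q_j$ by at most $2\max_i|\log r_i|$. By (6) and Lemmas 6 and 8, the hypotheses of Lemma 5(b) hold with $\delta=t/256$ and $\theta=1/64$, with the stated probability. Then
$$\max w/\min w\le(1-t/2)^{-1}\le1+t.$$
Since $(\min w)\hat S\preceq\hat C\preceq(\max w)\hat S$, Lemma 5(c) gives (3). If $\hat C$ is instead rescaled to the trace of $\hat S$, the rescaled ratios have minimum at most $1$ and maximum at least $1$. So (3) follows again. ∎

**Proof of (V1)–(V3).** The first two follow from $\ell_i\le c\phi_\infty$ and from $\ell_i=c$, respectively.

For (V3), let $I=\{i:\tau_i\in[m,Mm]\}$. Both $\sum_I\ell_i$ and $\sum_I(1-\ell_i)$ are at least $k/2$. Since $\psi$ is nondecreasing and $\psi(x)/x$ is nonincreasing, the $a_i$ with $i\in I$ are within a factor $M$ of each other. If one of them is at most $1$, then $1-\ell_i\ge1/(2M)$ on $I$. Otherwise $\ell_i\ge1/2$ on $I$. In both cases $V\ge k/(4M)$. ∎

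**Proof of Corollary 2.** In (a), (V1) or (V3) gives $V\ge\kappa n$ for large $n$. Apply Theorem 1 with $t=C\varepsilon$ and the Borel–Cantelli lemma.

In (b), let $n_+>n/\phi_\infty>N$ be the number of nonzero radii. Discard the zero samples and replace $u$ by the admissible function $(n_+/n)u$. This leaves $\hat C$, $\hat S$, $\gamma$ and $c\phi$ unchanged, so (a) applies.

It remains to bound $\|\hat S\|$. In the original notation, (2) gives
$$1\le u(0+)M\gamma+\phi_\infty\nu_n((M,\infty)),$$
so $\gamma$ is bounded below. Hence, almost surely,
$$\|\hat S\|\le\gamma^{-1}(\sup\psi)\,\|\Sigma\|\,\Bigl\|\frac1n\sum_iz_iz_i^*\Bigr\|=O(1).\qquad∎$$

## 5. Proof of Theorem 3

In case (M), the law of large numbers and the strict monotonicity of the bounded function $h_*$ give $\gamma\to\gamma_*$ and $V/n\to V_*$ almost surely. Fix a sequence of radii in $\operatorname{supp}\nu$ for which these limits hold and $\nu_n\Rightarrow\nu$.

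In case (T), $\operatorname{tr}\hat S=N+O_P(1)$. We may therefore normalize by $\operatorname{tr}\hat C=\operatorname{tr}\hat S$, which changes $\hat C$ by $O_P(1/n)$ in norm.

For random quantities, $O(\cdot)$ and $o(\cdot)$ are now meant in probability, uniformly in the sample indices. Theorem 1 and Lemma 7 give $\log w_i=O(\varepsilon)$ and $\|R_i\|\le C/n$. The latter fails with exponentially small probability.

For a deterministic Hermitian matrix $M$, diagonalizing a quadratic form in $\tilde y_i$ gives
$$z_i^*Mz_i-\operatorname{tr}M=r_i^{-1}\sum_k\mu_k(|\zeta_k|^2-1). \tag{11}$$
Here the $\zeta_k$ are i.i.d. standard Gaussian, $|\mu_k|\le2\|M\|$, and $\sum_k\mu_k^2=\operatorname{tr}M^2-(\operatorname{tr}M)^2/\bar N$. Indeed, the $\mu_k$ are the eigenvalues of the traceless matrix $(M\oplus0)-(\operatorname{tr}M/\bar N)I$, or of $M$ if $\bar N=\infty$. Bernstein's inequality yields
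$$\mathbb P\bigl(|z_i^*Mz_i-\operatorname{tr}M|>C(\|M\|_F\sqrt x+\|M\|x)\bigr)\le2e^{-x}+2e^{-\kappa n}. \tag{12}$$
We apply this conditionally, to matrices independent of $z_i$.

### Step 1. The fluctuations of $q_i$

Put $\eta_i=q_i-\operatorname{tr}R_i$ and $\mathcal I=\{i:|\eta_i|>\varepsilon(\log n)^{-1/4}\}$. By (12), $\eta_i=O(\varepsilon)$ and $\mathbb E|\mathcal I|\le Cne^{-\kappa\sqrt{\log n}}$. So $|\mathcal I|\le n/\log^2n$ with probability tending to one.

For $i\neq j$, apply (12) to $z_j$ and the rank-one matrix $a_iR_jz_iz_i^*R_j\preceq R_j$. This gives $K_{ji}=O(\log n/n)$. Splitting sums according to membership in $\mathcal I$, we obtain
$$\frac1n\sum_i|\eta_i|=o(\varepsilon),\qquad \sum_iK_{ji}|\eta_i|=o(\varepsilon). \tag{13}$$

The matrix $R_i-R$ has rank one and lies between $0$ and $R_i$. So $\operatorname{tr}R_i=\operatorname{tr}R+O(1/n)$ and $\operatorname{tr}R_i^2=\operatorname{tr}R^2+O(n^{-2})$.

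We have $\sum_ia_iq_i/(1+a_iq_i)=\sum_ia_iz_i^*Rz_i=N$. Subtracting $\sum_i a_i/(1+a_i)=N$ gives
$$\sum_i\frac{a_i}{(1+a_i)(1+a_iq_i)}\,(q_i-1)=0 .$$
The coefficients are $(1+o(1))\ell_i(1-\ell_i)$, so they are bounded and their sum is of order $n$. Substitute $q_i=\operatorname{tr}R+\eta_i+O(1/n)$ and use (13). This gives
$$\operatorname{tr}R=1+o(\varepsilon),\qquad \log q_i=\eta_i+o(\varepsilon). \tag{14}$$

Finally,
$$\operatorname{tr}R=\sum_ia_iz_i^*R^2z_i=\sum_i\frac{a_i}{(1+a_iq_i)^2}\,z_i^*R_i^2z_i .$$
By (12), $z_i^*R_i^2z_i=\operatorname{tr}R^2+O(\varepsilon/n)$. The coefficients sum to $(1+o(1))V$. Hence
$$n\operatorname{tr}R^2=V_*^{-1}+o(1). \tag{15}$$

### Step 2. Linearization

Let $m_j=\sum_iK_{ji}\log w_i$. Lemma 5(a) and (14) give
$$\log D_j=\log q_j-m_j+O(\varepsilon^2)=\eta_j-m_j+o(\varepsilon). \tag{16}$$
By (4), $\log w_j=-\alpha_j\log D_j$ for some $\alpha_j\in[0,1]$. Averaging against $K$ and using (13),
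$$m_j=\sum_iK_{ji}\alpha_im_i+o(\varepsilon). \tag{17}$$

There are numbers $0\le\pi_j\le C$ with $\sum_j\pi_j\ge\kappa n$ and $\sum_j\pi_j\log D_j=0$:

- In case (M), apply the mean value theorem in $\log D_j$ to (5). We have $0\le xh'(x)\le\psi(x)\le C$. Since $\phi'>0$, the function $xh'(x)$ is bounded below on compact subsets of $(0,\infty)$, uniformly for $c$ near $c_*$.
- In case (T), the normalization reads $\sum_j(D_j^{-1}-1)z_j^*\Sigma z_j/N=0$. By (12), $z_j^*\Sigma z_j/N=1+o(1)$.

With (13) and (16), this shows that $\min m\le o(\varepsilon)$ and $\max m\ge-o(\varepsilon)$. Put $d=\max m-\min m$. All the numbers $\alpha_im_i$ then lie in an interval of length $d+o(\varepsilon)$.

By Lemma 8, any two rows of $K$ share mass at least $1/64$. So (17) implies $d\le\frac{63}{64}d+o(\varepsilon)$. It follows that $m_j=o(\varepsilon)$ and
$$\log D_j=\eta_j+o(\varepsilon).$$

We deduce that
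$$\tau_j\bigl(v(\tau_j\gamma D_j)-v(\tau_j\gamma)\bigr)=-b(\tau_j)\eta_j+o(\varepsilon). \tag{18}$$
In case (T) this is immediate, since the left side is $D_j^{-1}-1$.

In case (M), put $\chi(s)=\phi(s)-s\phi'(s)$. Differentiating $v\circ g=u$ gives
$$x^2|v'(x)|=\frac{\chi}{1-c\chi}\bigl(g^{-1}(x)\bigr).$$
By the hypotheses on $u$, this is jointly continuous for $c$ near $c_*$ and $x$ in the compact interval $[0,\infty]$. Thus $b$ is bounded and continuous. Moreover, the derivative of $\tau v(\tau\gamma D)$ in $\log D$ tends to $-b(\tau)$ uniformly in $\tau$ as $(c,\gamma,D)\to(c_*,\gamma_*,1)$. This proves (18).

### Step 3. The norm is determined by the largest coefficient

Since $\|\frac1n\sum_iz_iz_i^*\|=O(1)$, equation (18) gives, in spectral norm,
$$\hat C-\hat S=-\frac1n\sum_{i\in\mathcal I}b(\tau_i)\eta_i\,\Sigma^{1/2}z_iz_i^*\Sigma^{1/2}+o(\varepsilon).$$

We use the standard restricted isometry argument. For a fixed unit vector $y\in\mathbb K^n$, the vector $\Xi y$ is standard Gaussian. So $|y^*\Xi^*\Sigma\Xi y/N-1|\le(\log n)^{-1/4}$, except with probability $2e^{-\kappa n/\sqrt{\log n}}$.

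Take $1/4$-nets of the unit spheres of all coordinate subspaces of dimension at most $n/\log^2n$. Together they have $e^{O(n/\log n)}$ points, so a union bound applies. Also $r_i=1+o(1)$. Therefore the Gram matrix of the vectors $\Sigma^{1/2}z_i/\sqrt N$, $i\in\mathcal I$, is $I+o(1)$ in norm. By polar decomposition,
$$\|\hat C-\hat S\|=c_*\max_i b(\tau_i)|\eta_i|+o(\varepsilon). \tag{19}$$

### Step 4. The maximum

Let $M=M_n$ be deterministic Hermitian matrices with $\|M\|\le C/n$, $\operatorname{tr}M\to1$ and $n\operatorname{tr}M^2\to V_*^{-1}$. Let $X=\sum_k\mu_k(|\zeta_k|^2-1)$ be the sum in (11).

We have $\max_k|\mu_k|\sqrt{n\log n}\to0$ and $\operatorname{Var}|\zeta_k|^2=2/\beta$. So for each real $\lambda$,
$$\log\mathbb E\exp\bigl(\lambda\sqrt{n\log n}\,X\bigr)=\bigl(\lambda^2\sigma^2/4+o(1)\bigr)\log n .$$
The Gärtner–Ellis theorem at speed $\log n$, together with (6), gives for each $y>0$
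$$\mathbb P\bigl(|z_i^*Mz_i-\operatorname{tr}M|>y\varepsilon\bigr)=n^{-y^2/\sigma^2+o(1)}. \tag{20}$$
This holds along every such sequence. It is therefore uniform over
$$\mathcal M_n=\{M:\ \|M\|\le C/n,\ \ |\operatorname{tr}M-1|+|n\operatorname{tr}M^2-V_*^{-1}|\le\delta_n\}$$
for any $\delta_n\to0$.

*Upper bound.* By (14) and (15), if $\delta_n\to0$ slowly enough, then all $R_i$ lie in $\mathcal M_n$ with probability tending to one. For $y>\sigma$, take a union bound over the events $\{R_i\in\mathcal M_n,\ |\eta_i|>y\varepsilon\}$. This gives $\max_i|\eta_i|\le(\sigma+o(1))\varepsilon$.

*Lower bound.* Fix $B'<B$. A positive proportion of the indices have $b(\tau_i)>B'$. Choose among them a deterministic set $J$ of size $\lceil n/\log n\rceil$.

By Lemma 7, $\|R_J\|\le C/n$. The matrix $R_J-R$ lies between $0$ and $R_J$, and has rank at most $|J|=o(n)$. So $R_J\in\mathcal M_n$ with probability tending to one, again for $\delta_n\to0$ slowly enough.

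Given $R_J$, the variables $\eta_i'=z_i^*R_Jz_i-\operatorname{tr}R_J$, $i\in J$, are independent. For $y<\sigma$, (20) bounds the probability that all satisfy $|\eta_i'|\le y\varepsilon$ by
$$\exp\bigl(-|J|\,n^{-y^2/\sigma^2+o(1)}\bigr)\to0.$$

For $i\in J$, the matrix $R_J-R_i$ is independent of $z_i$. It has rank at most $|J|$ and norm at most $C/n$. By (12),
$$\eta_i'-\eta_i=O\bigl(\sqrt{|J|\log n}/n\bigr)=O(n^{-1/2})=o(\varepsilon).$$
Thus $\max_{i\in J}|\eta_i|\ge(\sigma-o(1))\varepsilon$.

Letting $B'\uparrow B$, we obtain $\max_ib(\tau_i)|\eta_i|=(B\sigma+o(1))\varepsilon$. With (19), this proves Theorem 3. ∎

## 6. Proof of Theorem 4

Tyler's estimator does not change when individual samples are rescaled, so we may take $x_i=\xi_i$. Write $\Xi=\sqrt n\,W^{1/2}U$. The matrix $U$ is uniform among $N\times n$ matrices with orthonormal rows, and it is independent of $W$.

Let $I+E$ be Tyler's estimator of the columns of $U$, with trace $N$. By uniqueness and linear equivariance, $\hat C$ is a scalar multiple of
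$$\tilde C=W+F,\qquad F=W^{1/2}EW^{1/2}.$$
The matrix $E$ is traceless and **independent of $W$**. Its law is invariant under orthogonal, respectively unitary, conjugation. Theorem 1 with $\bar N=\infty$ shows that $I+E$ has condition number $1+O(\varepsilon)$. So $\|E\|$ and $\|F\|$ are $O(\varepsilon)$.

Work in an ordered eigenbasis of $W$, and condition on $W$ and on the spectrum of $E$. For a fixed unit vector $y$, the variable $y^*Ey$ has mean zero. Concentration on the sphere gives
$$\mathbb P(|y^*Ey|>s\|E\|)\le2e^{-\kappa Ns^2}.$$
This has two consequences.

First, $\max_i|E_{ii}|=O(\log n/n)$. Since $\operatorname{tr}W=N+O(1)$, it follows that $\hat C=(1+O(\log n/n))\tilde C$.

Second, let $p=\lceil n^{4/7}\rceil$. By a net argument, the upper left $p\times p$ block $F_{11}$ of $F$ satisfies
$$\|F_{11}\|=O(\varepsilon\sqrt{p/n})=O(n^{-5/7}\sqrt{\log n}).$$

We now use eigenvalue rigidity [10, Theorem 2.10]. For each $\delta>0$, with probability tending to one, every $\lambda_i(W)$ with $i\le N/2$ is within $n^{-2/3+\delta}$ of the corresponding Marchenko–Pastur quantile. That quantile lies at distance of order $(i/n)^{2/3}$ from the upper edge. Hence
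$$\Delta:=\lambda_k(W)-\lambda_{p+1}(W)\asymp n^{-2/7},$$
and $\|F\|\le\Delta/2$ with probability tending to one.

For the off-diagonal block, $2|x^*F_{12}y|\le(2\|F\|^2/\Delta)|x|^2+(\Delta/2)|y|^2$. Also $W_{22}+F_{22}+(\Delta/2)I\preceq\lambda_k(W)I$. Therefore
$$\tilde C\preceq\Bigl(W_{11}+F_{11}+\frac{2\|F\|^2}{\Delta}I\Bigr)\oplus\lambda_k(W)I .$$
Using this for the upper bound and Cauchy interlacing for the lower bound, we get
$$-\|F_{11}\|\le\lambda_k(\tilde C)-\lambda_k(W)\le\|F_{11}\|+\frac{2\|F\|^2}{\Delta}.$$
Both sides are $O(n^{-5/7}\log n)$, which proves the first claim. This error is $o(n^{-2/3})$. The second claim therefore follows from the Tracy–Widom limit of $\lambda_1(W)$, which holds with the same centering and scaling [11]. ∎
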